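# The classification of compact toric locally conformally symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all compact strict toric locally conformally symplectic manifolds of dimension at least four. No compatible complex structure is assumed, and there is no condition on the Lee form. In dimension at least six, each such manifold is the product of a contact toric manifold and a circle. In dimension four there is exactly one further family. We also show that every effective conformal action of a half-dimensional torus with isotropic orbits is automatically twisted Hamiltonian.

## 1. Introduction

Throughout, $M$ is a compact connected manifold of dimension $2n\ge 4$, and $G=\mathfrak g/\Lambda$ is an $n$-torus. We fix an inner product on $\mathfrak g^*$. When $n=2$ we identify $\mathfrak g^*$ isometrically with $\mathbb C$.

A *locally conformally symplectic* (LCS) form is a non-degenerate 2-form $\Omega$ with $d\Omega=\theta\wedge\Omega$, where the *Lee form* $\theta$ is closed. It is *strict* if $\theta$ is not exact. The periods of $\theta$ form the *period group*. Put $d_\theta=d-\theta\wedge\cdot$.

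An effective $G$-action makes $(M,[\Omega])$ *toric* if there is a *moment map* $\mu:M\to\mathfrak g^*$ with
$$\iota_V\Omega=d_\theta\langle\mu,V\rangle\qquad(V\in\mathfrak g).$$
Replacing $\Omega$ by $e^f\Omega$ replaces $\mu$ by $e^f\mu$. So the *moment cone* $\mathbb R_{\ge0}\,\mu(M)$ is a conformal invariant. Isomorphisms are $G$-equivariant conformal diffeomorphisms. The non-strict case is Delzant's theorem [D], so we consider only strict structures.

Following Lerman [L2], a *good cone* is a cone
$$C=\{z\in\mathfrak g^*:\langle z,\nu_j\rangle\ge0,\ j=1,\dots,d\},\qquad d\ge 0,$$
with non-empty interior and irredundant primitive normals $\nu_j\in\Lambda$, such that the normals vanishing at any given point of $C\setminus\{0\}$ are part of a basis of $\Lambda$. A good cone may contain lines.

### Previous results

The best classification known to me is Istrati's [I2, §5], which builds on [P], [MMP], [I1] and [L2]. It treats the compact strict toric LCS manifolds *that admit a compatible $G$-invariant complex structure*. These correspond bijectively to pairs $(C,a)$, where the moment cone $C$ is a good cone containing no line and the period group is $a\mathbb Z$, $a>0$.

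Belgun, Goertsches and Petrecca [BGP], and then Chen, Sjamaar and Yang [CSY], proved convexity theorems for actions of *Lee type*. For a torus, this means that for some representative $\Omega$ the vector field $A$ defined by $\iota_A\Omega=-\theta$ lies in $\mathfrak g$.

An example on $T^4$ [I1, Example 6.3] shows that there are other toric LCS manifolds. Istrati [I2, §1] leaves open how large the full class is, noting that all examples known to her come from contact toric manifolds. Ornea and Verbitsky [OV1, Question 47.106 and the question preceding it] ask for a complete description without the Lee type assumption. They also ask for a combinatorial characterisation of the locally conformally Kähler (LCK) ones. We answer these questions.

### New results

**Theorem A.** *Let $(M,[\Omega])$ be a compact strict LCS manifold of dimension $2n\geq 4$. An effective $G$-action is toric if and only if it preserves $[\Omega]$ and has isotropic orbits. In that case the moment map vanishes nowhere.*

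The symplectic analogue is false, as translations of a symplectic torus show.

The classification uses two constructions.

**Products.** Let $(S,\alpha)$ be a compact connected contact toric manifold: $\dim S=2n-1$, and $G$ acts effectively, preserving the contact form $\alpha$. For $a>0$ let $M(S,a)=S\times\mathbb R/a\mathbb Z$, with circle coordinate $s$, and set $\theta=-ds$ and $\Omega=-d_\theta\alpha$.

**Torus bundles over tori** ($n=2$). For $k\in\mathbb Z_{>0}$, $a>0$ and $b\in\mathbb R/a\mathbb Z$, let
$$W=\mathbb C/\big(a\mathbb Z+(b+2\pi ik)\mathbb Z\big),$$
with coordinate $s+it$. Let $N(k,a,b,c)\to W$ be the principal $G$-bundle with Chern class $c\in H^2(W,\Lambda)=\Lambda$. Choose a connection form $\eta$ and set $\alpha=\langle e^{it},\eta\rangle$, $\theta=-ds$ and $\Omega=-d_\theta\alpha$.

In both constructions $\langle\mu,V\rangle=\alpha(V)$.

**Theorem B.** *Isomorphism classes of compact connected strict toric LCS $G$-manifolds correspond bijectively to the following data, where always $a>0$.*

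| | Case | Complete invariants | Moment cone | Period group |
|---|---|---|---|---|
| 1 | $n\ge3$, action not free | $(C,a)$, with $C\ne\mathfrak g^*$ a good cone | $C$ | $a\mathbb Z$ |
| 2 | $n\ge3$, action free | $(a,c)$, with $c\in H^2(S^{n-1},\Lambda)$ | $\mathfrak g^*$ | $a\mathbb Z$ |
| 3 | $n=2$, action not free | $(I,a)$ | $\mathbb R_{\ge0}e^{iI}$ | $a\mathbb Z$ |
| 4 | $n=2$, action free | $(k,a,b,c)$ as above | $\mathfrak g^*$ | $a\mathbb Z+b\mathbb Z$ |

*In row 3, $I=[t_0,t_1]$ is an interval of any positive length, taken modulo translation by $2\pi\mathbb Z$, such that each $e^{it_j}$ annihilates a non-zero vector of $\Lambda$. The manifolds in rows 1–3 are products $M(S,a)$. Those in row 4 are the $N(k,a,b,c)$.*

In particular, for $n\ge4$ the classification is by pairs $(C,a)$ with $C$ an arbitrary good cone.

**Corollary C.** *Let $M$ be a compact strict toric LCS manifold.*

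1. *If $n\ge3$, the moment cone is convex, the period group is cyclic, and $M$ is a product $M(S,a)$. If $n=2$, the manifolds that are not such products are exactly the $N(k,a,b,c)$ with $(b,c)\ne(0,0)$.*
2. *The form $\Omega$ is $d_\theta$-exact. Moreover $M$ is of the first kind: some representative $\Omega$ is preserved by a vector field $Z$ with $\theta(Z)\neq0$.*
3. *The following are equivalent: (a) $M$ has a compatible $G$-invariant complex structure; (b) the action is of Lee type; (c) the moment cone contains no line.*

The main difficulty is that no Liouville field is given. A priori the moment map could vanish, the walls of the orbit space could miss the origin, and the period group could have any rank. The key step is Theorem 3.1. It is a version, for manifolds with corners and holonomy without rotations, of Fried's theorem on closed similarity manifolds [F].

Section 6 is independent of the rest. It answers in the negative the other question recorded in [I2, §1]: whether every LCK metric with potential has a positive potential.

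### Results used

A *symplectic toric manifold* is a possibly non-compact symplectic $2n$-manifold with an effective Hamiltonian $G$-action and a moment map.

**(KL1)** [KL, Proposition 1.1 and Appendix B]. The orbit space of a symplectic toric manifold is a manifold with corners, and the action is free exactly over its interior. The induced map to $\mathfrak g^*$ is a *unimodular local embedding*. This means that it is locally a diffeomorphism onto an open subset of a set $\{z:\langle z-z_0,\nu_j\rangle\ge0,\ j\le m\}$, where $\nu_1,\dots,\nu_m$ are part of a basis of $\Lambda$.

**(KL2)** [KL, Theorem 1.3 and Appendix B]. Two symplectic toric manifolds over the same unimodular local embedding are locally isomorphic over it.

**(HS)** [HS, Theorem 3.1]. An equivariant diffeomorphism of a $G$-manifold that preserves every orbit has the form $x\mapsto f(x)\cdot x$, where $f$ is a smooth invariant map to $G$.

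**(L)** For $n\ge3$, every good cone $C\neq\mathfrak g^*$ is the moment cone of a compact connected contact toric manifold [L2, Theorem 2.18]. For $n=2$ and $I$ as in row 3, there is such a manifold with orbit space $I$ and moment map $t\mapsto e^{it}$. It is the contact cut of $I\times G$ at both ends [L1], [L2].

We also use the Tietze–Nakajima theorem: a closed, connected, locally convex subset of $\mathbb R^n$ is convex.

## 2. The orbit space

Suppose $G$ acts effectively and preserves a strict class $[\Omega]$. By averaging, choose $\Omega$ invariant. Since $n\geq 2$, $\Omega$ determines $\theta$. So $\theta$ is invariant, and $\theta(V)$ is constant for each $V\in\mathfrak g$. Cartan's formula gives
$$d_\theta\iota_V\Omega=-\theta(V)\Omega,\qquad d_\theta\big(\Omega(V,V')\big)=\theta(V)\iota_{V'}\Omega-\theta(V')\iota_V\Omega. \tag{1}$$

A function $f$ with $d_\theta f=0$ is zero. Otherwise it would vanish nowhere, and $\theta=d\log|f|$ would be exact. In particular, moment maps are unique.

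By (1), the orbits are therefore isotropic if and only if $\theta(V)V'=\theta(V')V$ for all $V,V'$. Since $n\ge2$, this is equivalent to $\theta|_{\mathfrak g}=0$.

A toric action satisfies $L_V\Omega=\theta(V)\Omega$ for every representative $\Omega$. It is thus conformal, and taking $\Omega$ invariant shows that $\theta|_{\mathfrak g}=0$. This proves the easy direction of Theorem A.

From now on assume only that the action is effective and conformal, with isotropic orbits. On an invariant tubular neighbourhood of an orbit, a closed 1-form that annihilates $\mathfrak g$ has an invariant primitive. Apply this first to write $\theta=d\phi$, and then to the closed forms $\iota_V(e^{-\phi}\Omega)$. The neighbourhood becomes a symplectic toric manifold. By (KL1), $W=M/G$ is a compact manifold with corners. Write $p:M\to W$ for the quotient map.

Let $X\to W$ be the universal cover, with deck group $\Gamma$, and let $\widetilde M=M\times_WX$. Since $X$ is simply connected, the local invariant primitives can be glued on $\widetilde M$. We obtain a global $\phi$, a symplectic form $\omega=e^{-\phi}\Omega$, and a moment map for $\omega$. The latter induces a unimodular local embedding
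$$D:X\to\mathfrak g^*.$$
We also write $D$ for its pull-back to $\widetilde M$.

Each $\gamma\in\Gamma$ commutes with $G$ and satisfies $\gamma^*\omega=\lambda_\gamma\omega$ for a constant $\lambda_\gamma>0$. Hence
$$D\circ\gamma=h_\gamma\circ D,\qquad h_\gamma(z)=\lambda_\gamma z+m_\gamma. \tag{2}$$
The period group is $\{\log\lambda_\gamma:\gamma\in\Gamma\}$. By strictness, some $\lambda_\gamma\ne1$.

## 3. A Fried theorem with corners

**Theorem 3.1.** *Let $X$ be a connected $n$-manifold with corners. Let $D:X\to\mathbb R^n$ be locally a diffeomorphism onto relatively open subsets of convex polyhedra. Let $\Gamma$ act freely, properly discontinuously and cocompactly on $X$, satisfying (2), with some $\lambda_\gamma\ne1$. Then, after adding a constant to $D$:*

1. *$m_\gamma=0$ for all $\gamma$;*
2. *$D$ vanishes nowhere, and for each $x\in X$ the whole ray $\mathbb R_{>0}D(x)$ lifts to a curve in $X$ through $x$.*

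The idea of using recurrence along an incomplete geodesic is Fried's [F]. The proof below does not use his theorem.

### Preliminaries

Give $X$ the length metric $d$ pulled back by $D$. Each $\gamma$ multiplies $d$ by $\lambda_\gamma$. Put
$$\delta(x)=\sup\{r:\text{the closed ball }\bar B(x,r)\text{ is compact}\}>0 .$$
This is finite. Otherwise $X$ would be complete, and an element with $\lambda_\gamma<1$ would have a fixed point.

The function $\delta$ is 1-Lipschitz and satisfies $\delta(\gamma x)=\lambda_\gamma\delta(x)$. The ratio $\inf_{\gamma\ne1}d(x,\gamma x)/\delta(x)$ is $\Gamma$-invariant and locally bounded away from zero. By cocompactness there is $\varepsilon>0$ with
$$d(x,\gamma x)\ge\varepsilon\,\delta(x)\qquad(x\in X,\ \gamma\neq1). \tag{3}$$

A *lift* of a convex set $O\subset\mathbb R^n$ is a continuous map $\sigma:O\to X$ with $D\sigma=\mathrm{id}$. Lifts are 1-Lipschitz. Since $D$ is locally injective, two lifts whose images meet agree on the intersection of their domains. The group acts on lifts by $\gamma_*\sigma=\gamma\sigma h_\gamma^{-1}$.

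Suppose $O$ is open. Then $\sigma(O)$ lies in the interior $X^\circ$. By uniqueness of path lifting, $\sigma$ maps each closed Euclidean ball contained in $O$ onto the corresponding closed ball of $X$. Therefore
$$\delta(\sigma z)\ge\operatorname{dist}(z,\partial O). \tag{4}$$

The Lipschitz function $\delta\circ\sigma$ has a limit at every $q\in\bar O$. Call $q$ *missing* for $\sigma$ if this limit is $0$. Equivalently,
$$\delta(\sigma z)\le|z-q|\qquad\text{for all }z\in O. \tag{5}$$
The lift extends continuously to the set of non-missing points of $\bar O$, because near such a point it is Lipschitz with values in a compact ball.

**Lemma 3.2.** *Some lift of an open convex set has a missing point.*

*Proof.* Fix $x$, and let $B$ be the open ball about $x$ of radius $r=\delta(x)$. Closed balls of smaller radius are compact, so each $y\in B$ is joined to $x$ by a shortest path. By local convexity, $D$ maps this path to a straight segment. Thus $d(x,y)=|Dx-Dy|$, and $D$ is injective on $B$ by uniqueness of lifts.

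For $r'<r$, the map $D$ is therefore a homeomorphism from $\bar B(x,r')$ onto a compact connected set. In a small chart, $\bar B(x,r')$ is the intersection of a convex set with the Euclidean ball of radius $r'$ about $Dx$. By Tietze–Nakajima, $D(\bar B(x,r'))$ is convex. Hence $D(B)$ is convex, and $(D|_B)^{-1}$ is a lift. Let $\sigma$ be its restriction to the interior $O$ of $D(B)$.

If $\sigma$ had no missing point, it would extend to the compact set $\bar O$. Then $\bar B(x,r)$, which is the closure of $B$, would be compact. Since $X$ is a locally compact length space, a slightly larger closed ball would also be compact. This contradicts $r=\delta(x)$. ∎

**Lemma 3.3.** *Let $q$ be missing for a lift $\sigma$ of an open convex set $O$, and let $K=\mathbb R_{>0}(O-q)$. There are $\gamma_i\in\Gamma$ such that $\lambda_{\gamma_i}\to\infty$, the points $h_{\gamma_i}(q)$ converge to some $q'$, and the sets $\gamma_i\sigma(O)$ have a common point. Moreover, $q'+K$ has a lift for which $q'$ is missing.*

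*Proof.* Fix $v\in O-q$ and put $z_i=q+t_iv$, where $1\geq t_i\downarrow0$. By convexity, $O$ contains a ball of radius $\kappa t_i$ about $z_i$, with $\kappa>0$ fixed. By (4) and (5),
$$\kappa t_i\le\delta(\sigma z_i)\le|v|t_i .$$

By cocompactness, after passing to a subsequence there are $\gamma_i$ with $\gamma_i\sigma(z_i)\to y\in X$. Write $\lambda_i,h_i$ for $\lambda_{\gamma_i},h_{\gamma_i}$. Since $\lambda_i\delta(\sigma z_i)\to\delta(y)$, we may assume that $\lambda_it_i\to\tau\in(0,\infty)$. Then $\lambda_i\to\infty$ and
$$h_i(q)=h_i(z_i)-\lambda_it_iv\longrightarrow q':=Dy-\tau v .$$

The open sets $\lambda(O-q)$ increase with $\lambda$, and their union is $K$. So any given point of $q'+K$ lies in $h_i(O)=h_i(q)+\lambda_i(O-q)$ for all large $i$. This applies in particular to $Dy$.

Let $\sigma_i=(\gamma_i)_*\sigma$. It is 1-Lipschitz, $h_iz_i\to Dy$, and $\sigma_i(h_iz_i)\to y$. Hence $\sigma_i(Dy)\to y$. By local injectivity of $D$, we get $\sigma_i(Dy)=y$ for large $i$. Discard the other indices.

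The $\sigma_i$ now agree on overlaps, so they define a lift $\sigma'$ of $q'+K$. Passing to the limit in $\delta(\sigma_iz)\le|z-h_iq|$ shows that $q'$ is missing for $\sigma'$. ∎

**Lemma 3.4.** *Let $K$ be a non-empty open convex cone, and let $\sigma$ be a lift of $q+K$ for which $q$ is missing. Put*
$$\Gamma_\sigma=\{\gamma\in\Gamma:\gamma(\operatorname{im}\sigma)\cap\operatorname{im}\sigma\ne\emptyset\}.$$
*Then $\Gamma_\sigma$ contains an element with $\lambda_\gamma\neq1$, and $h_\gamma(q)=q$ for every $\gamma\in\Gamma_\sigma$.*

*Proof.* Fix $v\in K$. Every translate of $K$ contains $tv$ for large $t$. So two lifts of translates of $K$ have intersecting images if and only if they agree at $tv$ for all large $t$. This is an equivalence relation. It is $\Gamma$-invariant, because each $h_\gamma$ maps translates of $K$ to translates of $K$. The set $\Gamma_\sigma$ is the stabiliser of the class of $\sigma$, and hence is a group.

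Suppose $\gamma\in\Gamma_\sigma$ has $\lambda_\gamma=1$. For large $t$ we have $\gamma\sigma(tv)=\sigma(tv+m_\gamma)$, so
$$d\big(\sigma(tv),\gamma\sigma(tv)\big)\le|m_\gamma|.$$
But $\delta(\sigma(tv))\to\infty$ by (4). So (3) forces $\gamma=1$. Thus $\gamma\mapsto\lambda_\gamma$ is injective on $\Gamma_\sigma$, and $\Gamma_\sigma$ is abelian.

Apply Lemma 3.3 to $\sigma$ and put $g_i=\gamma_1^{-1}\gamma_i$. Then $g_i\in\Gamma_\sigma$, $\lambda_{g_i}\to\infty$, and $h_{g_i}(q)$ is bounded. A map $h_\gamma$ with $\lambda_\gamma\ne1$ has a unique fixed point. So the commuting maps $h_\gamma$, $\gamma\in\Gamma_\sigma$, have a common fixed point $o$. Since $h_{g_i}(q)=o+\lambda_{g_i}(q-o)$ is bounded, $q=o$. ∎

### Proof of Theorem 3.1

By Lemmas 3.2 and 3.3, after translating $D$ there is a lift $\sigma_0$ of an open convex cone for which $0$ is missing. Lemma 3.4 gives $g\in\Gamma$ with $h_g(z)=\lambda z$, $\lambda\ne1$, and $g_*\sigma_0=\sigma_0$.

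Call a lift $\sigma$ of a cone *periodic* if $\sigma(\lambda z)=g\sigma(z)$. Let $R\subset X$ be the union of the images of all periodic lifts of open rays $\mathbb R_{>0}z$, $z\neq0$. It contains the image of $\sigma_0$. We will show that $R=X$.

**Step 1.** *The set $R\cap X^\circ$ is open, and the periodic ray through a point of this set depends continuously on the point.*

An affine function that is non-negative on an open segment and vanishes at one of its points vanishes on the whole segment. So the part of a lifted open ray that lies in $\partial X$ is open and closed. A periodic ray through $x\in X^\circ$ therefore stays in $X^\circ$, where $D$ is a local diffeomorphism.

Put $z=Dx$. The lift of the compact segment $[z,\lambda z]$ extends to a lift $\rho$ of a convex open neighbourhood. By local injectivity, $\rho(\lambda z')=g\rho(z')$ for $z'$ near $z$. The translates of $\rho|_{[z',\lambda z']}$ by the powers of $g$ join up to a periodic ray through $\rho(z')$. It depends continuously on $z'$.

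**Step 2.** *Let $\sigma$ be a lift of an open convex set $O$, with $\sigma(O)\subset R$. Then no non-zero point is missing for $\sigma$, and $\overline{\sigma(O)}\subset R$.*

We have $0\notin O$, and each ray from $0$ meets $O$ in an interval or not at all. By Step 1, the periodic rays through $\sigma(O)$ form a periodic lift $\tilde\sigma$ of the open convex cone $K=\mathbb R_{>0}O$. It extends $\sigma$.

Let $q\in\bar K\setminus\{0\}$. Then $q+K\subset K$, and we put $\sigma'=\tilde\sigma|_{q+K}$. For $v\in K$ and large $t$ we have $g\sigma'(tv)=\sigma'(\lambda tv)$, so $g\in\Gamma_{\sigma'}$. Since $h_g(q)\ne q$, Lemma 3.4 shows that $q$ is not missing for $\sigma'$. Hence it is not missing for $\tilde\sigma$.

So $\tilde\sigma$ extends continuously to $\bar K\setminus\{0\}$. The extension is still periodic, and therefore takes values in $R$.

Now let $x=\lim\sigma(z_j)$, so that $z_j\to Dx$. If $Dx=0$, then
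$$d(\sigma z_j,g\sigma z_j)\le|\lambda-1||z_j|\to0,$$
and $gx=x$, which is impossible. Hence $Dx\neq0$ and $x=\tilde\sigma(Dx)\in R$.

**Step 3.** *Conclusion.*

Suppose that $R\cap X^\circ\ne X^\circ$. Since $X^\circ$ is connected, the non-empty open set $R\cap X^\circ$ has a frontier point in $X^\circ$. In a chart about that point, take a point of $R$ very close to it, and take the largest open ball about this point that lies in $R$. The closure of the ball contains a point outside $R$, contradicting Step 2. So $X^\circ\subset R$.

Applying Step 2 to the interiors of convex charts at boundary points gives $R=X$. This proves assertion 2.

Step 2 now applies to every lift of an open convex set, so only $0$ can ever be missing. For any $\gamma\in\Gamma$, the point $h_\gamma(0)$ is missing for $\gamma_*\sigma_0$. Hence $h_\gamma(0)=0$, which is assertion 1. ∎

### Proof of Theorem A

Apply Theorem 3.1 to the data of Section 2. Then $\gamma^*D=\lambda_\gamma D$ and $\gamma^*e^{\phi}=\lambda_\gamma^{-1}e^\phi$. So $\mu=e^\phi D$ descends to a nowhere vanishing map on $M$. It satisfies
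$$d_\theta\langle\mu,V\rangle=e^\phi\, d\langle D,V\rangle=\iota_V\Omega .$$
The converse was proved in Section 2. ∎

## 4. The possible orbit spaces

By Theorem A, a strict toric LCS class has a unique representative with $|\mu|=1$. We use it from now on. Then $\omega=|D|\,\Omega$, and $\mu$ and $\theta$ are the pull-backs of
$$u=D/|D|:W\to S^{n-1},\qquad\theta_W=-d\log|D| .$$
Call $(W,u,\theta_W)$ the *base* of $M$. An isomorphism of toric LCS manifolds preserves the normalised representatives, so it induces an isomorphism of bases.

**Proposition 4.1.** *The triple $(X,D,\Gamma)$ is one of the following, with parameters as in Theorem B.*

- **(I)** *$n\ge3$: $X=C\setminus\{0\}$ for a good cone $C$, $D$ is the inclusion, and $\Gamma=e^{a\mathbb Z}$ acts by dilations.*
- **(II)** *$n=2$: $X=\mathbb R+iI$, $D=\exp$, and $\Gamma=a\mathbb Z$ acts by translations.*
- **(III)** *$n=2$: $X=\mathbb C$, $D=\exp$, and $\Gamma=a\mathbb Z+(b+2\pi ik)\mathbb Z$ acts by translations.*

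*The parameters $(C,a)$, $(I \bmod 2\pi\mathbb Z,\,a)$ and $(k,a,b)$ are complete invariants of the base.*

*Proof.* By Theorem 3.1, every boundary point of $X$ lies inside a lifted radial segment. So each local boundary hyperplane through it contains $0$. The Euler field of $\mathfrak g^*$ lifts to a complete vector field on $X$ that is tangent to all faces. Its flow gives $X\cong\mathbb R\times P$, where $P=\{|D|=1\}$ and $D(s,y)=e^su(y)$.

The metric $|D|^{-2}D^*g_{\rm eucl}=ds^2+u^*g_{S^{n-1}}$ is $\Gamma$-invariant, hence complete. So $P$ is complete, connected and simply connected. Locally, $u$ identifies it isometrically with an open subset of an intersection of closed hemispheres.

*The case $n\ge3$.* By the Hopf–Rinow theorem for length spaces, any two points of $P$ are joined by a shortest path. By local convexity, $u$ maps this path to an arc of a great circle.

An arc in a closed hemisphere that touches the equator at a non-endpoint lies in the equator. So a shortest path between interior points of $P$ stays in the interior. Since $\dim P\ge2$ and the curvature is $1$, a geodesic longer than $\pi$ contains a conjugate point and does not minimise. Hence interior points are at distance at most $\pi$. By density, $\operatorname{diam}P\le\pi$.

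It follows that $P$ is compact and that $u$ maps shortest paths to shortest arcs. So $u$ is an embedding, and $C=\mathbb R_{\ge0}u(P)$ is a closed convex cone with non-empty interior.

Near each non-zero point, $C$ is defined by linear inequalities whose normals are part of a basis of $\Lambda$. By compactness, finitely many such inequalities occur. By convexity they hold on all of $C$ and define it. So $C$ is good, and $D$ identifies $X$ with $C\setminus\{0\}$. Finally, $\Gamma$ is a non-trivial discrete group of dilations. This is (I).

*The case $n=2$.* Here $P$ is a closed interval $I\subset\mathbb R$, possibly unbounded, and we can parametrise it so that $D(s+it)=e^{s+it}$. Since $D\gamma=\lambda_\gamma D$, each $\gamma$ is a translation by an element of $\mathbb R+2\pi i\mathbb Z$.

If $I\ne\mathbb R$, these translations preserve $\mathbb R+iI$ and so are real. Then $\Gamma=a\mathbb Z$, and $I$ is compact by cocompactness. Its endpoints satisfy the rationality condition by (KL1). This is (II).

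If $I=\mathbb R$, then $\Gamma$ is a lattice in $\mathbb C$. Define $k$ and $a$ by $\operatorname{Im}\Gamma=2\pi k\mathbb Z$ and $\Gamma\cap\mathbb R=a\mathbb Z$. Define $b$ modulo $a$ by $b+2\pi ik\in\Gamma$. This is (III).

*Invariance.* An isomorphism of bases lifts to a map $F:X\to X'$ with $D'F=\kappa D$, where $\kappa>0$ is constant. In case (I), $F$ is a dilation. In cases (II) and (III), it is a translation by an element of $\mathbb R+2\pi i\mathbb Z$. In each case the parameters agree. ∎

## 5. The manifolds over a given base

Fix a base as in Proposition 4.1, with arbitrary admissible parameters. A *manifold over $W$* is a toric LCS manifold with a quotient map $p:M\to W$, moment map $u\circ p$ and Lee form $p^*\theta_W$. Isomorphisms over $W$ are required to commute with $p$.

### Existence

If $\partial W\ne\emptyset$, take $S$ from (L). Then $M(S,a)$ has base $W$. For $n=2$ this is immediate. For $n\ge3$ it follows from Proposition 4.1, since the moment cone is $C$ and the period group is $a\mathbb Z$.

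If $\partial W=\emptyset$, take any principal $G$-bundle over $W$, with a connection form $\eta$, and put
$$\Omega=-d_\theta\langle u,\eta\rangle. \tag{6}$$
Locally, $|D|\Omega=-\langle dD\wedge\eta\rangle-\langle D,d\eta\rangle$. The first term pairs horizontal and vertical vectors perfectly, and the second is horizontal. So $\Omega$ is non-degenerate. Also $\iota_V(|D|\Omega)=d\langle D,V\rangle$. Thus (6) defines a manifold over $W$.

### Uniqueness

The following argument adapts the sheaf-theoretic method of [LT] and [L2].

**Proposition 5.1.** *If $\partial W\neq\emptyset$, all manifolds over $W$ are isomorphic over $W$. If $\partial W=\emptyset$, they are classified over $W$ by the Chern class in $H^2(W,\Lambda)$.*

*Proof.* Fix one manifold $M_0$ over $W$, taking the trivial bundle if $\partial W=\emptyset$. Let $\mathcal A$ be the sheaf on $W$ of equivariant diffeomorphisms of $M_0$ over $W$ that preserve $\Omega$. It is abelian by (HS).

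Over a small open set of $W$, choose a branch of $D$. Then $\omega=|D|\Omega$ makes any manifold over $W$ a symplectic toric manifold over that branch. By (KL2), all manifolds over $W$ are locally isomorphic to $M_0$. By gluing, their isomorphism classes over $W$ form the group $H^1(W,\mathcal A)$.

Let $\mathcal E$ be the sheaf on $W$ of invariant smooth functions on $M_0$. It is a fine sheaf. Let $\mathcal L\subset\mathcal E$ be the rank one local system of constant multiples of $1/|D|$. We claim that there is an exact sequence
$$0\to\Lambda\oplus\mathcal L\to\mathcal E\to\mathcal A\to0, \tag{7}$$
in which $\nu\in\Lambda$ is sent to $\langle u,\nu\rangle$.

*The map $\mathcal E\to\mathcal A$.* For $H\in\mathcal E$ define $Y_H$ by $\iota_{Y_H}\Omega=d_\theta H$. Locally this reads $\iota_{Y_H}\omega=d(|D|H)$. The field $Y_H$ is invariant and preserves $\omega$ and $D$. Since $D$ locally separates orbits, the flow preserves each orbit. It is therefore complete, and it preserves $\Omega$. Send $H$ to the time-one map.

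Over the interior of $W$, write $d(|D|H)=\langle dD,\xi_H\rangle$, where $\xi_H$ is a $\mathfrak g$-valued function. There the time-one map is $x\mapsto\exp(\xi_H(x))\cdot x$. By density, $\mathcal E\to\mathcal A$ is a homomorphism.

*The kernel.* The action is free over the interior of $W$. So $H$ is in the kernel exactly when $\xi_H$ takes values in $\Lambda$. Each point of $W$ has small neighbourhoods with connected interior. On such a neighbourhood, the condition says that $|D|H=\langle D,\nu\rangle+\text{const}$ for some $\nu\in\Lambda$. So the kernel is $\Lambda\oplus\mathcal L$.

*Surjectivity.* By (HS), a section of $\mathcal A$ has, near a given orbit, the form $F(x)=\exp(\xi(x))\cdot x$. Here $\xi$ is smooth, invariant and $\mathfrak g$-valued. So $F$ is the time-one map of the vector field $Y$ whose value at $x$ is generated by $\xi(x)$.

The form $\beta=\iota_Y\omega=\langle dD,\xi\rangle$ is invariant and annihilates $\mathfrak g$. Hence $\iota_Vd\beta=0$ for all $V\in\mathfrak g$. It follows that $\iota_Yd\beta=0$ and $L_Yd\beta=0$. Since $L_Y\omega=d\beta$, we obtain
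$$F^*\omega=\omega+d\beta .$$
But $F$ preserves $\omega$, so $d\beta=0$. On a tubular neighbourhood of the orbit, $\beta=d(|D|H)$ with $H$ invariant, and then $Y=Y_H$. This proves (7).

Since $\mathcal E$ is fine, (7) gives
$$H^1(W,\mathcal A)\cong H^2(W,\Lambda)\oplus H^2(W,\mathcal L).$$
In every case $W$ is homeomorphic to a product with a circle factor along which $\mathcal L$ has monodromy $e^{\pm a}\ne1$. A rank one local system with non-trivial monodromy on a circle has no cohomology. By the Künneth formula, $H^*(W,\mathcal L)=0$.

Suppose $\partial W\ne\emptyset$. Then $W=P\times S^1$ with $P$ contractible. In case (II), $P$ is an interval. In case (I), $C\ne\mathfrak g^*$, so $C\setminus\{0\}$ is star-shaped about any interior point. Thus $H^2(W,\Lambda)=0$.

Suppose $\partial W=\emptyset$. Then $H\mapsto\xi_H$ maps (7) to the exponential sequence
$$0\to\Lambda\to C^\infty(\cdot,\mathfrak g)\to C^\infty(\cdot,G)\to0 .$$
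On kernels it is the projection onto $\Lambda$. So the isomorphism $H^1(W,\mathcal A)\cong H^2(W,\Lambda)$ is the Chern class of the underlying bundle. ∎

### Proof of Theorem B

Proposition 4.1 classifies the bases. We have shown that every one of them occurs, and Proposition 5.1 classifies the manifolds over each. The action is free exactly when $\partial W=\emptyset$, so rows 1 and 3 follow.

If $\partial W=\emptyset$, the automorphisms of the base are dilations in case (I) and translations of a torus in case (III). They are homotopic to the identity, so they act trivially on $H^2(W,\Lambda)$. Hence the Chern class is an invariant of $M$ itself.

In case (III), formula (6) defines $N(k,a,b,c)$. This is row 4.

In case (I), $W=S^{n-1}\times\mathbb R/a\mathbb Z$ and $H^2(W,\Lambda)=H^2(S^{n-1},\Lambda)$. So we may take the bundle and connection in (6) to be pulled back from a bundle $S\to S^{n-1}$. Then $\alpha=\langle u,\eta\rangle$ is a contact form on $S$, because $d(e^s\alpha)$ is symplectic, and $M\cong M(S,a)$. This is row 2. ∎

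### Proof of Corollary C

**Part 1.** Only row 4 needs discussion. With the trivial connection, $N(k,a,0,0)$ is a product with $S=T^3$.

Conversely, suppose $N(k,a,b,c)\cong M(S,a')$. In the base of the product, the orbits of the Euler field are the circle factors, and they have period $a'$. In the base of $N(k,a,b,c)$ they have period $a$. So $a'=a$. Comparing period groups gives $b\in a\mathbb Z$. The bundle is pulled back from the circle $S/G$, so $c=0$.

**Part 2.** Every model has $\Omega=-d_\theta\alpha$ with $\alpha(V)=\langle\mu,V\rangle$. Rescale $\Omega$ and $\alpha$ so that $|\mu|=1$, and define $Z$ by $\iota_Z\Omega=-\alpha$.

On $\widetilde M$ we have $\omega=-d(|D|\alpha)$, so $L_Z\omega=\omega$. Also
$$Z\langle D,V\rangle=\omega(V,Z)=|D|\,\alpha(V)=\langle D,V\rangle .$$
Hence $Z|D|=|D|$. This gives $L_Z\Omega=0$ and $\theta(Z)=-1$.

**Part 3.** (a)⇒(b). By [I2, §5], some representative of $[\Omega]$ is Vaisman for a $G$-invariant complex structure. Its field $A$ lies in $\mathfrak g$ by [P, Lemma 4.7].

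(b)⇒(c). Since $\iota_A\Omega=-\theta=d_\theta1$, we have $\langle\mu,A\rangle=1$. So $A$ is positive on all non-zero points of the moment cone.

(c)⇒(a). The manifold lies in row 1, or in row 3 with $t_1-t_0<\pi$. Its moment cone $C$ is therefore a good cone containing no line. By Theorem B, $M$ is the only toric LCS manifold with moment cone $C$ and period group $a\mathbb Z$. So it is isomorphic to the manifold attached to $(C,a)$ in [I2, §5], which satisfies (a). ∎

**Remark.** Row 4 shows that the restriction $n\ge3$ in Corollary C(1) is necessary, even topologically. If $b/a$ is irrational, the period group is dense in $\mathbb R$. If $c\neq0$, then $b_1(N(k,a,b,c))=3$. A compact contact toric 3-manifold is $T^3$ or a lens space, including $S^3$ and $S^1\times S^2$ [L2, Theorem 2.18]. Its product with a circle therefore has $b_1\in\{1,2,4\}$.

## 6. An LCK metric with potential but no positive potential

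A *potential* of an LCK form $\Omega$ is a real function $f$ on $M$ such that $e^{-\phi}\Omega=2i\partial\bar\partial(e^{-\phi}f)$ on a cover where $\theta=d\phi$.

Ornea and Verbitsky [OV2] showed that a compact manifold carrying an LCK metric with potential carries *some* LCK metric with positive potential. Istrati [I2] records as open whether the given metric always has a positive potential, and proves that toric metrics do. The following example uses a variant of the Kohn–Nirenberg polynomial [KN].

**Proposition D.** *For every $n\ge2$, the Hopf manifold $(\mathbb C^n\setminus\{0\})/(z\sim2z)$ has an LCK metric that admits a potential, and all of whose potentials take a negative value.*

*Proof.* Put
$$\psi(z)=|z_1|^8+2|z_1|^2\operatorname{Re}(z_1^6)+\tfrac12|z|^8 .$$
Write $z_1=re^{i\vartheta}$. The Laplacian of the first two terms is $r^6(64+56\cos6\vartheta)\ge0$. The last term is strictly plurisubharmonic away from $0$, so $\psi$ is too. Since $\psi(2z)=2^8\psi(z)$, the form $\Omega=2i|z|^{-8}\partial\bar\partial\psi$ descends to an LCK form with potential $|z|^{-8}\psi$.

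Any potential has the form $|z|^{-8}(\psi+h)$, where $h$ is pluriharmonic and $h(2z)=2^8h(z)$. On the punctured $z_1$-axis, $h$ is harmonic and bounded near $0$, so it extends harmonically across $0$. Homogeneity then forces $h=\operatorname{Re}(\kappa z_1^8)$ on the axis, for some $\kappa\in\mathbb C$.

At the six points of the axis where $z_1^6=-1$, we have $\psi=-\frac12$. The values of $z_1^8=-z_1^2$ at these points sum to zero. So $\psi+h\le-\frac12$ at one of them. ∎
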